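\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\sh}{\mathcal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
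\newtheorem{remark}[theorem]{Remark}

\title{A splitting theorem for spaces of link maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Vassiliev's spectral sequence for a space of link maps to $\R^n$ degenerates rationally at its first page whenever $n\geq2$, with no assumption on the dimensions of the sources. The same holds for ornaments, for almost $r$-embeddings, and for every other space of maps defined by forbidding a compact family of multiple points. We deduce a formula for the rational homology of spaces of link maps in the range where general position makes them connected. Degeneration can fail for $n=1$, and it can fail for every $n$ in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the homology of the space of \emph{link maps} from compact polyhedra $M_1,\ldots,M_s$ to Euclidean space, namely
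\[\Link(M_1,\ldots,M_s;\R^n)=\left\{(f_j:M_j\to\R^n)_{1\leq j\leq s}: f_j(M_j)\cap f_l(M_l)=\varnothing\text{ for }j\neq l\right\}.\]
The path components of this space have been studied since the work of Milnor \cite{Milnor,Koschorke}. Much less is known in higher degrees, although there is a description in a stable range for two components \cite{GoodwillieMunson}, and there are constructions of cohomology classes for one-dimensional sources \cite{KMV}.

Link maps are one instance of a general construction. Given a compact space $M$ and a closed subset $Y\subseteq M^r$ disjoint from the thin diagonal, set
\[\Map_Y(M,\R^n)=\left\{f:M\to\R^n:\text{there is no }y\in Y\text{ with }f(y_1)=\cdots=f(y_r)\right\}.\]
Other instances are the ornaments of \cite{VassilievOrnaments,Merkov} and the almost $r$-embeddings that arise in the topological Tverberg problem \cite{AMSW}.

The standard approach to such a space is Vassiliev's \cite{VassilievBook,VassilievOrnaments}. One resolves the discriminant of forbidden maps and filters the resolution by \emph{complexity}, the number of independent coincidences. The first page of the resulting spectral sequence is the cohomology of certain spaces $S_v$ built from finite configurations in $M$. The differentials are much harder to access, and the basic problem is to decide when they vanish.

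For knots, degeneration in characteristic zero is due to Kontsevich; see \cite{Kontsevich} for the main diagonal, \cite{VassilievGraphs} for a report of the general statement, and \cite{LTV} for a proof for long knots in $\R^n$ with $n\geq4$. Analogous theorems for other spaces of embeddings were obtained in \cite{ALV,AroneTurchin,Songhafouo}. The proofs in these last four papers combine manifold calculus with the formality of the little discs operads. Munson and Voli\'c predicted a similar collapse for their cosimplicial model of link maps of intervals, and they pointed out the difficulty of relating that model to the space of link maps itself \cite[Sec.~1]{MunsonVolic}. We work directly with the resolved discriminant, and we solve the degeneration problem for all $M$ and $Y$ at once.

\begin{theorem}[Degeneration]\label{thm:main}
Let $M$ be a compact subset of a Euclidean space and $Y\subseteq M^r$ a closed subset disjoint from the thin diagonal. If $n\geq2$, then Vassiliev's spectral sequence for $\Map_Y(M,\R^n)$ degenerates at $E^1$ over every field of characteristic zero.
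\end{theorem}

There is no hypothesis on codimension. The theorem applies, for instance, to link maps of surfaces in $\R^4$ and to ornaments in the plane, and it applies in every degree. Where the spectral sequence converges, it gives the homology of the space of maps.

\begin{theorem}[Homology of link maps]\label{thm:link}
Let $M_1,\ldots,M_s$ be nonempty compact polyhedra, $s\geq2$, and suppose that $n\geq\dim M_j+\dim M_l+2$ for all $j\neq l$. Then
\[H_i\big(\Link(M_1,\ldots,M_s;\R^n);\Q\big)\cong\bigoplus_{v\geq0}H_c^{nv-i}\big(S_v;\sh O^{\otimes n}\big),\]
and only finitely many summands are nonzero. Here $S_v$ is the space of weighted chord diagrams of complexity $v$ of Definition \ref{def:resolution}, and $\sh O$ is a rank one local system on $S_v$ with trivial square. Neither depends on $n$.
\end{theorem}

Thus, up to an explicit regrading, the rational homology depends only on the parity of $n$. It is also unchanged by rational homology equivalences of the sources (Corollary \ref{cor:invariance}). Theorem \ref{thm:formula} gives the same formula for general $Y$.

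Our last result shows that neither the hypothesis on $n$ nor the hypothesis on the field can be removed from Theorem \ref{thm:main}.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $n\geq1$, and let $\kk$ be a field. If $n=1$, or if $\kk$ has positive characteristic, then there are compact semialgebraic sets $M$ and $Y$ for which the spectral sequence for $\Map_Y(M,\R^n)$ over $\kk$ has a nonzero differential.
\end{theorem}

The proof of Theorem \ref{thm:main} begins by writing the target as a product $\R^{n-2}\times\C$ and treating the first component of a map as a parameter. The second component contributes a complex of sheaves on the space of chord diagrams. We express this complex through a strictly commuting diagram of partial configuration spaces of $\C$. Logarithmic forms make that diagram formal, and the resulting grading by the degree of a form splits the filtration by complexity.

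Several ingredients have a history. For finite $M$, the discriminant is a subspace arrangement, and the splitting is known integrally \cite{GoreskyMacPherson,VassilievBook,ZZ}. The principle that a formal diagram yields a split tower is that of \cite{ALV}. The use of logarithmic forms goes back to Arnold and Brieskorn \cite{Arnold,Brieskorn}, and \cite{CiriciHorel} treats the formality of diagrams of complex varieties in general. Splitting off a complex line from the target is a feature of \cite{Kontsevich} and of \cite{BoavidaHorel}. Our contribution is to apply these ideas to the continuously varying arrangement that forms the discriminant, including the places where chords collide and its rank jumps.

\begin{remark}
We do not evaluate the groups $H^*_c(S_v;\sh O^{\otimes n})$ in closed form; no such evaluation is known for knots either. We also do not treat discriminants defined partly by conditions on derivatives, such as that of doodles, because our argument needs $Y$ to be closed and disjoint from the thin diagonal.
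\end{remark}

\subsection{Conventions}
\begin{enumerate}
\item Throughout, $M$ is a compact subset of a Euclidean space, $r\geq2$, and $V=\R^n$. The space $\Map(M,V)$ of continuous maps has the uniform topology.
\item We write $H_c^*$ for sheaf cohomology with compact supports and $H^{\BM}_*$ for Borel--Moore homology, with coefficients in a field $\kk$ unless others are indicated.
\item If $A$ is a locally closed subset of a space, then $\kk_A$ denotes the constant sheaf on $A$ extended by zero. We use proper base change and the Leray spectral sequence with compact supports as in \cite[Ch.~II--III]{KS}.
\item Measures are finite and nonnegative, and spaces of measures have the weak topology. The unit mass at $y$ is $\delta_y$.
\item The symmetric group on $k$ letters is $\Sym_k$, and $\Conf_k(M)$ is the space of ordered $k$-tuples of distinct points of $M$.
\end{enumerate}

\section{Coincidences and resolutions}

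This section sets up Vassiliev's spectral sequence. We allow $Y$ to depend on a parameter, since this freedom will reduce the main theorem to the case of the plane.

\subsection{Coincidence conditions}

\begin{definition}
Let $P$ be a locally compact subset of a Euclidean space. A \emph{coincidence condition} over $P$ is a closed subset $Y\subseteq P\times M^r$ whose fibers $Y_u\subseteq M^r$, for $u\in P$, are disjoint from the thin diagonal. A map $f$ with source $M$ \emph{realizes} a tuple $y\in M^r$ if $f(y_1)=\cdots=f(y_r)$.
\end{definition}

When $P$ is not mentioned, it is a point.

\begin{example}
Let $M=M_1\sqcup\cdots\sqcup M_s$. The condition $Y=\coprod_{j<l}M_j\times M_l$ defines link maps. If the $M_j$ are circles and $n=2$, then the condition $Y=\coprod_{j<l<m}M_j\times M_l\times M_m$ defines ornaments.
\end{example}

\begin{example}
If $M$ is a finite simplicial complex, then the union of the products of $r$ pairwise disjoint closed simplices defines almost $r$-embeddings.
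\end{example}

\begin{example}
Let $M$ be a closed manifold and $(g_u:M\to N)_{u\in P}$ a $C^1$-continuous family of immersions. The $r$-tuples of distinct points realized by $g_u$ form a coincidence condition over $P$. A map $f:M\to V$ realizes no element of $Y_u$ exactly when $(g_u,f):M\to N\times V$ has no $r$-fold point.
\end{example}

\begin{definition}
The \emph{pattern} generated by a finite set $T\subseteq Y_u$ is the smallest equivalence relation on $M$ in which the entries of each tuple of $T$ are equivalent. Its \emph{points} are the elements of the classes with more than one element. Let $\xi(T)$ be the real span of the differences $\delta_a-\delta_b$ with $a$ equivalent to $b$. The \emph{complexity} of $T$, or of its pattern, is
\[c(T)=\dim\xi(T)=\sum_{\text{classes }C}(|C|-1).\]
\end{definition}

A pattern of complexity $c$ has at most $2c$ points. Since $Y_u$ misses the thin diagonal, every entry of a tuple in $T$ is a point of the pattern, so $|T|\leq(2c(T))^r$. We apply the same terminology to a finitely supported measure by way of its support.

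\subsection{The resolution}

\begin{definition}\label{def:resolution}
Let $B_w$ be the space of pairs $(u,\mu)$, where $u\in P$ and $\mu$ is a finitely supported measure on $Y_u$ with $c(\mu)\leq w$. The zero measure is allowed, so $B_0=P$. Set $B_{-1}=\varnothing$ and $S_v=B_v\setminus B_{v-1}$, and let $S_{v,k}\subseteq S_v$ be the subspace where the pattern has exactly $k$ points.
\end{definition}

For link maps, an element of $S_v$ is a finite graph with vertices in $M$ and positively weighted edges, each joining two different $M_j$, whose spanning forests have $v$ edges.

\begin{lemma}\label{lem:local}
The space $B_w$ is closed in the product of $P$ with the space of measures on $M^r$. The complexity and the number of points are lower semicontinuous on $B_w$. The vector spaces $\xi(\mu)$ form a local system $\xi$ on $S_v$, and on $S_{v,k}$ the pattern varies continuously as a partitioned configuration of $k$ points.
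\end{lemma}

\begin{proof}
Let $(u',\mu')\in B_w$ tend to $(u,\mu)$. Every neighborhood of an element of $\supp\mu$ eventually meets $\supp\mu'$. Hence $\supp\mu$ has at most $(2w)^r$ elements and lies in $Y_u$.

Choose small disjoint neighborhoods in $M$ of the points of $\mu$. Each eventually contains a point of $\mu'$. Choose also a basis of $\xi(\mu)$ consisting of differences $\delta_a-\delta_b$, where $a$ and $b$ are entries of a single tuple of $\supp\mu$. Replacing each such tuple by a nearby tuple of $\supp\mu'$ gives $c(\mu)$ elements of $\xi(\mu')$. They are independent, because collapsing the neighborhoods carries them to the chosen basis. Thus $c(\mu)\leq c(\mu')$, and the first two assertions follow.

If $c(\mu')=c(\mu)$, then these elements span $\xi(\mu')$. In that case every point of $\mu'$ lies in one of the neighborhoods, and collapsing defines an isomorphism $\xi(\mu')\cong\xi(\mu)$. These isomorphisms define the local system. If the numbers of points also agree, then each neighborhood contains exactly one point of $\mu'$, and the isomorphism shows that the two partitions correspond.
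\end{proof}

In particular, $B_w$ is locally compact. It is also finite dimensional, since a measure with support of bounded cardinality is determined by finitely many moments. We write $\sh O$ for the orientation local system of $\xi$.

\begin{definition}
A finite dimensional affine subspace $X\subseteq\Map(M,V)$ is \emph{$w$-transverse} if the evaluation map $X\to\Hom(\xi(\mu),V)$ is surjective for every $(u,\mu)\in B_w$. For such an $X$ and $v\leq w$, set
\[\sigma_v=\left\{(u,\mu,f)\in B_v\times X: f\text{ realizes every tuple in }\supp\mu\right\}.\]
\end{definition}

The subspace $\sigma_v\subseteq B_v\times X$ is closed, being the zero set of the continuous function $\int\sum_j|f(y_j)-f(y_1)|\,d\mu(y)$.

\begin{example}\label{ex:interpolating}
Call a finite dimensional vector space $F\subseteq\Map(M,\R)$ \emph{$w$-interpolating} if restriction $F\to\R^A$ is surjective for every $A\subseteq M$ with $|A|\leq2w$. This holds if $F$ contains the polynomials of degree at most $2w$. For such an $F$, the space $F\otimes V$ is $w$-transverse. Every finite dimensional affine subspace of $\Map(M,V)$ is contained in one of this form.
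\end{example}

\subsection{The spectral sequence}

Fix $w\geq1$ and an oriented $w$-transverse space $X$ of dimension $D$.

\begin{definition}
\emph{Vassiliev's spectral sequence} through complexity $w$ is the spectral sequence in $H_c^*$ of the closed filtration $\sigma_0\subseteq\cdots\subseteq\sigma_w$, indexed by
\[E^1_{v,i}=H_c^{D-i}(\sigma_v\setminus\sigma_{v-1})\implies H_c^{D-i}(\sigma_w).\]
\end{definition}

Its differentials increase $v$ and decrease $i$ by one. They all vanish if and only if the restriction $H_c^*(\sigma_w)\to H_c^*(\sigma_v)$ is surjective for every $v\leq w$. By Lemma \ref{lem:local}, the space $\sigma_v\setminus\sigma_{v-1}$ is an affine subbundle of $S_v\times X$ with normal bundle $\Hom(\xi,V)$, so the Thom isomorphism gives
\begin{equation}\label{eq:E1}
E^1_{v,i}\cong H_c^{nv-i}(S_v;\sh O^{\otimes n}).
\end{equation}

Suppose that $P$ is a point, and let $\Sigma$ be the \emph{discriminant}, the closed set of maps realizing some element of $Y$. The preimage of $X\setminus\Sigma$ in $\sigma_w$ is the open subset $\{0\}\times(X\setminus\Sigma)$. Poincar\'e duality and extension by zero therefore give a map
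\begin{equation}\label{eq:comparison}
H_i(X\setminus\Sigma)\cong H_c^{D-i}(X\setminus\Sigma)\longrightarrow H_c^{D-i}(\sigma_w).
\end{equation}

\begin{remark}\label{rmk:classical}
Still assuming that $P$ is a point, let $\sigma^1_w\subseteq\sigma_w$ be the subspace where $\mu$ has mass one. Its fiber over $f$ is the union of the simplices spanned by the sets of tuples realized by $f$ that have complexity at most $w$. So $\sigma^1_w$ is the $w$th term in the main filtration of Vassiliev's simplicial resolution, and $\sigma_w$ is the open mapping cylinder of the proper map $\sigma_w^1\to X$. The spectral sequence usually considered, that of $\sigma_w^1$ in Borel--Moore homology, is dual to the one obtained from ours by omitting the column $v=0$. This column accounts for the difference between reduced and unreduced homology, and degeneration of our spectral sequence implies degeneration of the usual one.
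\end{remark}

\begin{lemma}\label{lem:independence}
An inclusion $X\subseteq X'$ of oriented $w$-transverse spaces induces an isomorphism of spectral sequences and of their abutments. When $P$ is a point, this isomorphism is compatible, by way of \eqref{eq:comparison}, with the map $H_*(X\setminus\Sigma)\to H_*(X'\setminus\Sigma)$.
\end{lemma}

\begin{proof}
Let $d$ be the codimension. The Thom class of $X$ in $X'$ is a morphism $\kk_{B_w\times X}[-d]\to\kk_{B_w\times X'}$ in the derived category of sheaves on $B_w\times X'$. Tensoring with $\kk_{\sigma'_v}$ gives compatible morphisms $\kk_{\sigma_v}[-d]\to\kk_{\sigma'_v}$. Push these forward with compact supports to $B_w$. On each nonzero stalk we obtain the Gysin map of an inclusion of affine spaces, which has codimension $d$ by transversality. Such a map is an isomorphism. The last assertion follows by tensoring the same Thom class with $\kk_{\{0\}\times(X'\setminus\Sigma)}\to\kk_{\sigma'_w}$.
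\end{proof}

The spectral sequence is thus independent of $X$. Increasing $w$ adds columns without changing the differentials between the existing ones. We say that the spectral sequence \emph{degenerates} if it does so through complexity $w$ for every $w$.

\section{Logarithmic forms and degeneration}

Our goal in this section is the following parametrized form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:parametrized}
Let $Y$ be a coincidence condition over $P$, let $n\geq2$, and let $\kk$ have characteristic zero. For every $w$-transverse space $X$ and every $v\leq w$, the restriction $H_c^*(\sigma_w)\to H_c^*(\sigma_v)$ is surjective.
\end{theorem}

\subsection{Two reductions}

The first reduction uses the product decomposition of the target.

\begin{lemma}\label{lem:plane}
It suffices to prove Theorem \ref{thm:parametrized} for $\kk=\C$, $V=\C$, and $X=F\otimes\C$ with $F$ a $w$-interpolating space.
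\end{lemma}

\begin{proof}
Cohomology with compact supports commutes with extension of the coefficient field, so all fields of characteristic zero give the same statement. By Lemma \ref{lem:independence} and Example \ref{ex:interpolating}, we may take $X=F\otimes V$. Write $V=W\oplus\C$, and set
\[P'=P\times(F\otimes W),\qquad Y'=\{(u,g,y)\in P'\times M^r: y\in Y_u\text{ and }g\text{ realizes }y\}.\]
Then $Y'$ is a coincidence condition over $P'$. A map $(g,f):M\to W\oplus\C$ realizes a tuple if and only if both $g$ and $f$ do. Hence the filtered space $\sigma_w$ for $Y$ and $F\otimes V$ is the filtered space $\sigma_w$ for $Y'$ and $F\otimes\C$.
\end{proof}

We make these assumptions for the rest of the section. The second reduction labels the tuples in the support of a measure.

\begin{notation}
Set $Q=(2w)^r$. Let $Z$ be the space of sequences $z=(u,\mu_1,\ldots,\mu_Q)$, where each $\mu_i$ is a measure on $M^r$ supported at no more than one point and $(u,\sum_i\mu_i)\in B_w$. Summation is a proper map $Z\to B_w$, invariant under $\Sym_Q$. We write $c(z)$ for the complexity of the sum, $Z_v$ for the preimage of $B_v$, and $\tau_v\subseteq Z_v\times X$ for the preimage of $\sigma_v$.
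\end{notation}

\begin{lemma}\label{lem:labels}
Pullback induces isomorphisms $H_c^*(\sigma_v)\cong H_c^*(\tau_v)^{\Sym_Q}$ for all $v\leq w$.
\end{lemma}

\begin{proof}
In characteristic zero, the right side is $H_c^*(\tau_v/\Sym_Q)$. It is therefore enough to show that the proper map $\tau_v/\Sym_Q\to\sigma_v$ has contractible fibers. Consider a point with measure $\mu=\sum_{y\in T}m_y\delta_y$, where all $m_y>0$. The fiber consists of the families
\[(t_{y,1}\geq t_{y,2}\geq\cdots\geq t_{y,Q}\geq0)_{y\in T},\qquad\sum_jt_{y,j}=m_y,\]
with at most $Q$ nonzero entries in total. Since $|T|\leq Q$, it contains the family with $t_{y,1}=m_y$ for all $y$. It is star-shaped about this family, because $t_{y,1}$ is always positive.
\end{proof}

\subsection{Sheaves of chains}

Let $\pi:Z\times X\to Z$ be the projection. By base change,
\begin{equation}\label{eq:basechange}
H_c^*(\tau_v)\cong H_c^*(Z_v;R\pi_!\C_{\tau_w}),
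\end{equation}
compatibly with restriction. We begin by describing $R\pi_!\C_{\tau_w}$ in terms of singular chains.

For an open set $O\subseteq Z\times X$, write $O_z\subseteq X$ for its fiber over $z$. For a nonempty open set $U\subseteq Z$, let $O[U]$ be the interior of $\bigcap_{z\in U}O_z$. Define $\sh C(O)$ to be the sheafification of $U\mapsto C_*(O[U];\C)$. Since $O_z$ is the directed union of the open sets $O[U]$ with $z\in U$, the stalk of $\sh C(O)$ at $z$ is $C_*(O_z;\C)$. We regard chain complexes as cochain complexes by negating degrees.

\begin{lemma}\label{lem:chains}
There is a model for $R\pi_!\C_O[D]$ that is connected to $\sh C(O)$ by a zig-zag of quasi-isomorphisms, strictly natural for inclusions of open sets $O$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the inverse image on $Z\times X$ of the complex of sheaves of smooth complex valued forms on $X$. Then $\Omega\otimes\C_O$ is a resolution of $\C_O$ by sheaves that are $c$-soft on the fibers of $\pi$, so $\pi_!(\Omega\otimes\C_O)$ is a model for $R\pi_!\C_O$. It receives a map from the sheafification of $U\mapsto\Omega_c^*(O[U])$. This map is an isomorphism, since both stalks at $z$ are $\Omega^*_c(O_z)$.

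For an open set $G\subseteq X$, both $\Omega_c^*(G)[D]$ and the complex of smooth singular chains on $G$ map quasi-isomorphically to the complex of compactly supported currents on $G$ \cite[Ch.~IV]{deRham}. Smooth chains also include quasi-isomorphically into all singular chains. These maps commute with inclusions of open sets, so we may take $G=O[U]$ and sheafify.
\end{proof}

\begin{notation}
Let $E=\{1,\ldots,Q\}\times\{2,\ldots,r\}$. We view $e=(i,j)\in E$ as an edge with endpoints $(i,1)$ and $(i,j)$ in the vertex set $\{1,\ldots,Q\}\times\{1,\ldots,r\}$. For $J\subseteq E$, write $\partial J$ for the set of endpoints of the edges in $J$.

An edge $(i,j)$ is \emph{active} at $z$ if $\mu_i\neq0$. In that case $\mu_i$ is supported at a tuple $(y_{i,1}(z),\ldots,y_{i,r}(z))$, which depends continuously on $z$. Let $U_J\subseteq Z$ be the open set where every edge of $J$ is active, and define
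\[O_J=\left\{(z,f)\in U_J\times X: f(y_{i,j}(z))\neq f(y_{i,1}(z))\text{ for all }(i,j)\in J\right\}.\]
For a contravariant functor $J\mapsto G_J$ from subsets of $E$ to complexes, $\Tot_JG_J$ denotes $\bigoplus_JG_J[|J|]$ with the total \v{C}ech differential.
\end{notation}

We have $O_\varnothing=Z\times X$ and $O_J=\bigcap_{e\in J}O_{\{e\}}$, and the open sets $O_{\{e\}}$ cover the complement of $\tau_w$. Hence $\Tot_J\C_{O_J}$ is a resolution of $\C_{\tau_w}$, and Lemma \ref{lem:chains} gives
\begin{equation}\label{eq:cech}
R\pi_!\C_{\tau_w}[D]\simeq\Tot_J\sh C(O_J).
\end{equation}

\subsection{From functions to configurations}

The fibers of $O_J$ are complements of hyperplane arrangements in $X$, but the hyperplanes move with $z$. We now replace them by arrangements that depend only on which of the points $y_a(z)$ coincide.

\begin{definition}
For $z\in U_J$, let
\[L_J(z)=\{x\in\C^{\partial J}: x_a=x_b\text{ whenever }y_a(z)=y_b(z)\}.\]
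For $e=(i,j)\in J$, let $\lambda_e$ be the linear form $x\mapsto x_{i,j}-x_{i,1}$. The \emph{partial configuration space} at $z$ is
\[N_J(z)=\{x\in L_J(z):\lambda_e(x)\neq0\text{ for all }e\in J\}.\]
Set $N_J(z)=\varnothing$ for $z\notin U_J$, and set $N_J(U)=\bigcap_{z\in U}N_J(z)$ for $U\subseteq Z$ open and nonempty.
\end{definition}

Distinct points of $M$ remain distinct under small perturbations, so $L_J(z)\subseteq L_J(z')$ for $z'$ near $z\in U_J$. It follows that, for any $z\in Z$,
\begin{equation}\label{eq:stalk}
N_J(U)=N_J(z)\quad\text{for all sufficiently small neighborhoods $U$ of $z$.}
\end{equation}
If $U'\subseteq U$ and $J'\subseteq J$, then coordinate projection carries $N_J(U)$ into $N_{J'}(U')$. Let $\sh N_J$ be the sheafification of $U\mapsto C_*(N_J(U);\C)$.

\begin{proposition}\label{prop:configurations}
The complexes of sheaves $\sh C(O_J)$ and $\sh N_J$ are connected by a zig-zag of quasi-isomorphisms, strictly natural in $J$.
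\end{proposition}

\begin{proof}
Define a presheaf of simplicial sets $\sh G_J$ on $Z$ as follows. A $q$-simplex of $\sh G_J(U)$ is a continuous map $\phi:U\times\Delta^q\to\C^{\partial J}$ such that $\phi(z,t)\in N_J(z)$ for all $z$ and $t$. There are maps
\[\Sing(O_J[U])\xrightarrow{\ \alpha\ }\sh G_J(U)\xleftarrow{\ \beta\ }\Sing(N_J(U)),\]
natural in $U$ and $J$. The map $\beta$ includes the simplices that are independent of $z$, and $\alpha$ sends a simplex $t\mapsto f_t$ to
\[(z,t)\longmapsto\big(f_t(y_a(z))\big)_{a\in\partial J}.\]
We show that both are weak equivalences on stalks. The proposition then follows by taking chains and sheafifying.

If $z\notin U_J$, then all three stalks are empty. Let $z\in U_J$. By \eqref{eq:stalk}, restriction to $\{z\}\times\Delta^q$ defines a retraction $\rho:(\sh G_J)_z\to\Sing(N_J(z))$ of $\beta_z$. Given a germ $\phi$ and a $q$-simplex of $\Delta^1$, viewed as an affine map $h:\Delta^q\to[0,1]$, consider
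\[(z',t)\longmapsto(1-h(t))\,\phi(z',t)+h(t)\,\phi(z,t).\]
For $z'$ near $z$, both $\phi(z',t)$ and $\phi(z,t)$ lie in the vector space $L_J(z')$. At $z'=z$ the expression equals $\phi(z,t)$, on which no $\lambda_e$ vanishes. By compactness of $\Delta^q$, no $\lambda_e$ vanishes on the expression for $z'$ near $z$. It therefore defines a $q$-simplex of $(\sh G_J)_z$, and we obtain a simplicial homotopy from the identity to $\beta_z\rho$. Thus $\beta_z$ and $\rho$ are homotopy equivalences.

The composite $\rho\alpha_z$ is induced by the evaluation map $(O_J)_z\to N_J(z)$. There are at most $2w$ distinct points among the $y_a(z)$, so evaluation $F\otimes\C\to L_J(z)$ is a linear surjection, and $(O_J)_z$ is the preimage of $N_J(z)$. Hence $\rho\alpha_z$ is a weak equivalence, and so is $\alpha_z$.
\end{proof}

\subsection{The splitting}

We use the following theorem of Arnold and Brieskorn.

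\begin{theorem}[{\cite{Arnold}, \cite[Lem.~5]{Brieskorn}}]\label{thm:brieskorn}
Let $N$ be the complement, in a finite dimensional complex vector space, of the kernels of finitely many nonzero linear forms $\lambda_e$. Let $R^*(N)$ be the unital $\C$-algebra of differential forms generated by the closed forms $d\lambda_e/\lambda_e$. Then the natural map $R^*(N)\to H^*(N;\C)$ is an isomorphism.
\end{theorem}

Each space $N_J(U)$ is either empty or of this form, and we set $R^*(\varnothing)=0$.

\begin{proposition}\label{prop:splitting}
In the derived category of sheaves on $Z$, there is a finite direct sum decomposition
\[R\pi_!\C_{\tau_w}[D]\cong\bigoplus_{d\geq0}\sh K^d\]
in which the stalk of $\sh K^d$ at $z$ is acyclic unless $c(z)=d$.
\end{proposition}

\begin{proof}
Integration defines a map from the smooth singular chains of $N_J(U)$ to the graded dual $R^*(N_J(U))^\vee$, equipped with the zero differential. This is a chain map by Stokes' theorem and a quasi-isomorphism by Theorem \ref{thm:brieskorn}. The projections $N_J(U)\to N_{J'}(U')$ pull $\lambda_e$ back to $\lambda_e$, so the map is strictly natural in $U$ and $J$.

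Let $\sh R^d_J$ be the sheafification of $U\mapsto R^d(N_J(U))^\vee$, and set $\sh K^d=\Tot_J\sh R_J^d[d]$. Combining \eqref{eq:cech}, Proposition \ref{prop:configurations}, and integration, we obtain
\[R\pi_!\C_{\tau_w}[D]\simeq\Tot_J\sh C(O_J)\simeq\Tot_J\sh N_J\simeq\bigoplus_{0\leq d\leq|E|}\sh K^d.\]

It remains to compute the stalks. Fix $z$. An edge $(i,j)$ that is active at $z$ determines the linear form $f\mapsto f(y_{i,j}(z))-f(y_{i,1}(z))$ on $X$. By interpolation, these forms span a space of dimension $c(z)$. Choose a set $E'$ of $c(z)$ active edges whose forms are a basis, and let $A\subseteq X$ be their common kernel.

The open sets $(O_{\{e\}})_z$ have union $X\setminus A$ whether $e$ ranges over $E'$ or over $E$. By Mayer--Vietoris, the inclusion
\[\Tot_{J\subseteq E'}C_*((O_J)_z)\longrightarrow\Tot_{J\subseteq E}C_*((O_J)_z)\]
is a quasi-isomorphism, both sides computing $H_*(X,X\setminus A)$. All of our comparisons are natural in $J$, so the inclusion
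\[\Tot_{J\subseteq E'}R^*(N_J(z))^\vee\longrightarrow\Tot_{J\subseteq E}R^*(N_J(z))^\vee=\bigoplus_d\sh K^d_z\]
is also a quasi-isomorphism. It preserves the degree $d$ of forms.

For $J\subseteq E'$, the forms $\lambda_e$ with $e\in J$ are independent on $L_J(z)$, so $R^*(N_J(z))$ is the exterior algebra on the forms $\omega_e=d\lambda_e/\lambda_e$. The source of the last inclusion is therefore the tensor product, over $e\in E'$, of the two-term complexes
\[\C\cdot1^\vee\oplus\C\cdot\omega_e^\vee\longrightarrow\C,\qquad 1^\vee\mapsto1,\quad\omega_e^\vee\mapsto0.\]
The homology of each factor is spanned by $\omega_e^\vee$. Hence the homology of the product lies entirely in the summand $d=|E'|=c(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parametrized}]
Make the reduction of Lemma \ref{lem:plane}, and consider the restriction
\[H_c^*(Z;\sh K^d)\longrightarrow H_c^*(Z_v;\sh K^d).\]
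If $d\leq v$, then $\sh K^d$ is acyclic on $Z\setminus Z_v$, and the restriction is an isomorphism. If $d>v$, then $\sh K^d$ is acyclic on $Z_v$, and the target is zero. By \eqref{eq:basechange} and Proposition \ref{prop:splitting}, the restriction $H_c^*(\tau_w)\to H_c^*(\tau_v)$ is surjective. This restriction is $\Sym_Q$-equivariant, and taking invariants is exact in characteristic zero. Lemma \ref{lem:labels} now gives the result.
\end{proof}

Theorem \ref{thm:main} is the case in which $P$ is a point.

\section{Application to link maps}

We now identify the abutment of the spectral sequence and prove Theorem \ref{thm:link}. In this section $P$ is a point, and $M$ and $Y$ are semialgebraic.

\subsection{Convergence}

Let $\Lambda_{v,k}$ be the space of patterns of complexity $v$ with $k$ points that are generated by subsets of $Y$. It is the quotient, by a free action of $\Sym_k$, of a closed semialgebraic subset of the product of $\Conf_k(M)$ with the set of partitions of $\{1,\ldots,k\}$. In particular, it is a locally compact semialgebraic space.

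\begin{definition}
We say that $Y$ has \emph{slope at most $\gamma$} if $\dim\Lambda_{v,k}\leq\gamma v$ for all $v$ and $k$.
\end{definition}

\begin{example}\label{ex:slope}
A pattern of complexity $v$ is generated by at most $v$ tuples, so a nonempty $Y$ always has slope at most $\dim Y$. If every tuple of $Y$ has $r$ distinct entries, then $k\leq rv/(r-1)$, and $Y$ has slope at most $r\dim M/(r-1)$.
\end{example}

The next proof compares the discriminant with a truncation of its resolution, as in \cite{Mostovoy}.

\begin{proposition}\label{prop:convergence}
Suppose that $Y$ has slope at most $\gamma$ and that $\varepsilon=n-\gamma-1$ is positive. Let $X$ be the space of polynomial maps $M\to V$ of degree at most $\ell$, where $\ell\geq2(w+r)$. Then \eqref{eq:comparison} is an isomorphism for $i<\varepsilon(w+1)$.
\end{proposition}

\begin{proof}
A vertical bar will denote the part of a space lying over a subset of $X$. Set $b=D-(n-\gamma)(w+1)$. We will show that
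\begin{equation}\label{eq:vanishing}
H_c^j(\sigma_w|_{X\cap\Sigma})=0\quad\text{for }j>b+w=D-1-\varepsilon(w+1).
\end{equation}
The proposition then follows from the long exact sequence of this closed subset of $\sigma_w$.

Let $I_{v,k}\subseteq\Lambda_{v,k}\times X$ be the space of pairs $(\lambda,f)$ such that $f$ is constant on the classes of $\lambda$. For $v\leq w+r$, it is a vector bundle of rank $D-nv$ over $\Lambda_{v,k}$, so
\[\dim I_{v,k}\leq D-(n-\gamma)v.\]
Let $\Sigma'\subseteq X$ be the set of maps realizing a finite subset of $Y$ of complexity greater than $w$. Adding one tuple raises the complexity by at most $r-1$. Hence $\Sigma'$ is the union of the images of the $I_{v,k}$ with $w<v<w+r$. It is semialgebraic of dimension at most $b$, and the same is true of its closure $K\subseteq X\cap\Sigma$.

A map $f\in(X\cap\Sigma)\setminus\Sigma'$ realizes a finite nonempty set of tuples, of complexity at most $w$. The fiber of $\sigma_w$ over $f$ is then a closed orthant of positive dimension, whose cohomology with compact supports vanishes. By the Leray spectral sequence, $H_c^*(\sigma_w|_{(X\cap\Sigma)\setminus K})=0$. So it suffices to prove \eqref{eq:vanishing} for $\sigma_w|_K$.

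We claim that $\dim I_{v,k}|_K\leq b$ for $v\leq w$. Over $K\setminus\Sigma'$, the projection to $X$ has finite fibers, which gives the bound there. If $(\lambda,f)\in I_{v,k}|_{\Sigma'}$, then we can add tuples realized by $f$ to $\lambda$ until we reach a pair $(\lambda',f)$ of complexity strictly between $w$ and $w+r$. These pairs form a family of dimension at most $b$, and each $\lambda'$ contains only finitely many patterns $\lambda$. The claim follows.

By Lemma \ref{lem:local}, the space $\sigma_w|_K$ has a finite closed filtration whose strata are the parts lying over the $S_{v,k}$, and each stratum maps continuously to $I_{v,k}|_K$. The fiber over $(\lambda,f)$ is the space $G_\lambda$ of measures on $Y$ with pattern $\lambda$. By the Leray spectral sequence and the claim, it remains to see that $H_c^j(G_\lambda)=0$ for $j>v$.

For $v=0$, the space $G_\lambda$ is a point. For $v>0$, let $\Delta$ be the simplex on the finite set of tuples of $Y$ whose entries are equivalent under $\lambda$. Let $\Delta'\subseteq\Delta$ be the subcomplex of faces that do not generate $\lambda$. Then $G_\lambda\cong(0,\infty)\times(\Delta\setminus\Delta')$, so
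\[H_c^j(G_\lambda)\cong\widetilde H^{j-2}(\Delta').\]
Send a face $T$ of $\Delta'$ to the set of all tuples of $Y$ whose entries are equivalent under the pattern of $T$. This is a closure operator on the face poset, so $\Delta'$ is homotopy equivalent to the order complex of its image. The image is the poset of patterns strictly between the trivial pattern and $\lambda$. Complexity increases strictly along chains, so this order complex has dimension at most $v-2$, as required.
\end{proof}

\subsection{The homology of the space of maps}

\begin{theorem}\label{thm:formula}
If $Y$ has slope at most $\gamma$ and $n>\gamma+1$, where $\gamma\geq0$, then
\[H_i(\Map_Y(M,\R^n);\Q)\cong\bigoplus_{v\geq0}H_c^{nv-i}(S_v;\sh O^{\otimes n}),\]
and both sides are finite dimensional.
\end{theorem}

\begin{proof}
Let $X_\ell$ be the space of polynomial maps of degree at most $\ell$. The union of the $X_\ell$ is dense in the Banach space $\Map(M,V)$, in which $\Map_Y(M,V)$ is open. Approximating compact families of maps by piecewise linear families of polynomial maps shows that
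\[H_i(\Map_Y(M,V))\cong\varinjlim_\ell H_i(X_\ell\setminus\Sigma).\]
Fix $w$ with $i<\varepsilon(w+1)$. By Proposition \ref{prop:convergence} and Lemma \ref{lem:independence}, the maps in this system are isomorphisms for large $\ell$, and the common value is the abutment of the spectral sequence through complexity $w$. This value is finite dimensional, because $X_\ell\setminus\Sigma$ is semialgebraic. By Theorem \ref{thm:main} and \eqref{eq:E1}, it is isomorphic to the sum of the terms with $v\leq w$. The same conclusion holds for every larger $w$, so the remaining terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:link}]
Here $\dim Y=\max_{j\neq l}(\dim M_j+\dim M_l)\leq n-2$. Apply Theorem \ref{thm:formula} and Example \ref{ex:slope}.
\end{proof}

\begin{example}
If $s=2$ and $M_2$ is a point, then the space of link maps is homotopy equivalent to $\Map(M_1,S^{n-1})$, and $S_v$ is a bundle of open orthants over $\Conf_v(M_1)/\Sym_v$. The $v$th summand becomes
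\[H_c^{(n-1)v-i}\big(\Conf_v(M_1)/\Sym_v;\mathrm{sgn}^{\otimes(n-1)}\big),\]
in agreement with the classical description of this mapping space \cite{VassilievBook}.
\end{example}

We also obtain the analogue for link maps of the invariance theorem of \cite{ALV}.

\begin{corollary}\label{cor:invariance}
Let $h_j:M'_j\to M_j$ be maps inducing isomorphisms on rational homology, where both families of polyhedra satisfy the hypothesis of Theorem \ref{thm:link}. Then the two spaces of link maps to $\R^n$ have isomorphic rational homology.
\end{corollary}

\begin{proof}
Pushing measures forward gives a proper map $h:B'_v\to B_v$ that increases neither the complexity nor the number of points. On the open subset $h^{-1}(S_v)$ of $S_v'$, it identifies the local systems $\xi$. Pullback and extension by zero give a map $H_c^*(S_v;\sh O^{\otimes n})\to H_c^*(S'_v;\sh O^{\otimes n})$, compatible with the filtrations by the number of points.

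The stratum $S_{v,k}$ is the quotient by $\Sym_k$ of a finite disjoint union of spaces $G_\lambda\times\prod_j\Conf_{k_j}(M_j)$. The indexing set and the factors $G_\lambda$ do not depend on the $M_j$. On the remaining factors, our map is induced by $h_j$ on the cohomology of $M_j^{k_j}$ relative to its fat diagonal. It is a rational isomorphism there by the K\"unneth theorem and Mayer--Vietoris, since an intersection of diagonals is again a power of $M_j$. Now apply Theorem \ref{thm:link}.
\end{proof}

\section{Nonzero differentials}

This section proves Theorem \ref{thm:sharp} by means of two examples of Borsuk--Ulam type. We take $P$ to be a point and $X$ to be a space of polynomial maps of large degree. By Remark \ref{rmk:classical}, the connecting map of the pair $(\sigma_w,\sigma_0)$ is the pullback
\begin{equation}\label{eq:pullback}
\kk\cong H_c^D(X)\longrightarrow H_c^D(\sigma_w^1).
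\end{equation}
If this map is nonzero for some $w$, then the spectral sequence does not degenerate.

\subsection{Positive characteristic}

\begin{proposition}\label{prop:modp}
Let $\kk$ have characteristic $p>0$. Let $M$ be the unit sphere in $\C^m$, where $2m-1\geq n(p-1)$, and let $Y=\{(x,\zeta x,\ldots,\zeta^{p-1}x):x\in M\}$ with $\zeta=e^{2\pi i/p}$. Then \eqref{eq:pullback} is nonzero for $w=p-1$.
\end{proposition}

\begin{proof}
A nonempty subset of $Y$ has complexity at most $p-1$ exactly when all of its tuples enumerate the same orbit of $\Z/p$. Let $L=M/(\Z/p)$, and let $I\subseteq L\times X$ consist of the pairs in which the map is constant on the orbit. The projection $\sigma^1_{p-1}\to I$ is proper with simplices as fibers, so it induces an isomorphism on $H_c^*$.

The space $I$ is a vector subbundle of $L\times X$. The quotient $\eta$ is the sum of $n$ copies of the flat bundle associated to the reduced real regular representation. The pullback to $I$ of the generator of $H_c^D(X)$ is the product of the Thom class of $I$ with the Euler class of $\eta$. For odd $p$, this Euler class is a unit multiple of $t^{n(p-1)/2}$, where $t\in H^2(L;\kk)$ is the first Chern class of the tautological line bundle. For $p=2$, it is the $n$th power of the generator of $H^1(L;\kk)$. It is nonzero in both cases, because $\dim L\geq n(p-1)$.
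\end{proof}

\subsection{Maps to the line}

\begin{proposition}\label{prop:line}
Let $n=1$, $M=S^1$, and $Y=\{(x,-x):x\in S^1\}$. Then \eqref{eq:pullback} is nonzero for $w=2$ over every field.
\end{proposition}

\begin{proof}
We prove the dual statement, that the fundamental class of $X$ comes from $H_D^{\BM}(\sigma^1_2)$. For $\theta\in[0,\pi]$, write $y(\theta)=(e^{i\theta},-e^{i\theta})$ and $g_f(\theta)=f(e^{i\theta})-f(-e^{i\theta})$. Let $H\subseteq X$ be the hyperplane $g_f(0)=0$, with complementary open half-spaces $X^+$ and $X^-$. Define closed subsets of $\sigma_2^1$ by
\begin{align*}
I&=\{(\delta_{y(\theta)},f):g_f(\theta)=0\},\\
C&=\{(t\delta_{y(0)}+(1-t)\delta_{y(\theta)},f):0\leq t\leq1,\ g_f(\theta)=0,\ f\in H\},
\end{align*}
and set $T=I\cup C$. The preimage of $H$ in $T$ is $C$. Deforming the measure linearly to $\delta_{y(0)}$ shows that $C\to H$ is a proper homotopy equivalence.

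The preimage $I^\pm$ of $X^\pm$ in $T$ is the regular zero set of the function $(\theta,f)\mapsto g_f(\theta)$ on $(0,\pi)\times X^\pm$. It is therefore an oriented $D$-manifold, and it maps properly to $X^\pm$. Up to a global sign, the degree of this map is the signed count of the zeros of $g_f$ for a regular value $f$. Since $g_f(\pi)=-g_f(0)\neq0$, the degree is $\pm1$.

Thus some class in $H_D^{\BM}(T\setminus C)$ maps to the fundamental class of $X\setminus H$. Its boundary in $H^{\BM}_{D-1}(C)\cong H^{\BM}_{D-1}(H)$ vanishes, because the fundamental class of $X\setminus H$ extends over $X$. The class therefore lifts to $H_D^{\BM}(T)$, and any lift maps to the fundamental class of $X$.
\end{proof}

Propositions \ref{prop:modp} and \ref{prop:line} together prove Theorem \ref{thm:sharp}.

\begin{remark}
These differentials leave the column $v=0$, but they give rise to differentials in the reduced spectral sequence as well. Add two isolated points $a$ and $b$ to $M$, and add the tuple $(a,b,\ldots,b)$ to $Y$. Through any given complexity, the new resolution is the filtered product of the old one with the resolution for two distinct points in $\R^n$. The latter has two permanent classes, in the columns $0$ and $1$, which form a basis of $H_*(S^{n-1})$. Multiplying by the second class gives a nonzero differential out of the column $v=1$.
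\end{remark}

\begin{thebibliography}{AMSW15}

\bibitem[ALV07]{ALV}
G.~Arone, P.~Lambrechts, and I.~Voli\'c, \emph{Calculus of functors, operad formality, and rational homology of embedding spaces}, Acta Math. \textbf{199} (2007), 153--198.

\bibitem[AMSW15]{AMSW}
S.~Avvakumov, I.~Mabillard, A.~Skopenkov, and U.~Wagner, \emph{Eliminating higher-multiplicity intersections, III. Codimension 2}, arXiv:1511.03501.

\bibitem[Arn69]{Arnold}
V.~I. Arnold, \emph{The cohomology ring of the colored braid group}, Mat. Zametki \textbf{5} (1969), 227--231.

\bibitem[AT14]{AroneTurchin}
G.~Arone and V.~Turchin, \emph{On the rational homology of high-dimensional analogues of spaces of long knots}, Geom. Topol. \textbf{18} (2014), 1261--1322.

\bibitem[BH21]{BoavidaHorel}
P.~Boavida de Brito and G.~Horel, \emph{On the formality of the little disks operad in positive characteristic}, J. Lond. Math. Soc. (2) \textbf{104} (2021), 634--667.

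\bibitem[Bri73]{Brieskorn}
E.~Brieskorn, \emph{Sur les groupes de tresses (d'apr\`es V. I. Arnol'd)}, S\'eminaire Bourbaki, Exp. 401, Lecture Notes in Math., vol. 317, Springer, 1973, pp.~21--44.

\bibitem[CH20]{CiriciHorel}
J.~Cirici and G.~Horel, \emph{Mixed Hodge structures and formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 1071--1104.

\bibitem[dR84]{deRham}
G.~de Rham, \emph{Differentiable manifolds}, Grundlehren Math. Wiss., vol. 266, Springer, 1984.

\bibitem[GM88]{GoreskyMacPherson}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Ergeb. Math. Grenzgeb. (3), vol.~14, Springer, 1988.

\bibitem[GM10]{GoodwillieMunson}
T.~G. Goodwillie and B.~A. Munson, \emph{A stable range description of the space of link maps}, Algebr. Geom. Topol. \textbf{10} (2010), 1305--1315.

\bibitem[KMV11]{KMV}
R.~Koytcheff, B.~A. Munson, and I.~Voli\'c, \emph{Configuration space integrals and the cohomology of the space of homotopy string links}, arXiv:1109.0056.

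\bibitem[Kon93]{Kontsevich}
M.~Kontsevich, \emph{Vassiliev's knot invariants}, Adv. Soviet Math., vol.~16, Part 2, Amer. Math. Soc., 1993, pp.~137--150.

\bibitem[Kos97]{Koschorke}
U.~Koschorke, \emph{A generalization of Milnor's $\mu$-invariants to higher-dimensional link maps}, Topology \textbf{36} (1997), 301--324.

\bibitem[KS90]{KS}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss., vol. 292, Springer, 1990.

\bibitem[LTV10]{LTV}
P.~Lambrechts, V.~Turchin, and I.~Voli\'c, \emph{The rational homology of spaces of long knots in codimension $>2$}, Geom. Topol. \textbf{14} (2010), 2151--2187.

\bibitem[Mer03]{Merkov}
A.~B. Merkov, \emph{Vassiliev invariants classify plane curves and doodles}, Sb. Math. \textbf{194} (2003), 1301--1330.

\bibitem[Mil54]{Milnor}
J.~Milnor, \emph{Link groups}, Ann. of Math. (2) \textbf{59} (1954), 177--195.

\bibitem[Mos12]{Mostovoy}
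J.~Mostovoy, \emph{Truncated simplicial resolutions and spaces of rational maps}, Q. J. Math. \textbf{63} (2012), 181--187.

\bibitem[MV09]{MunsonVolic}
B.~A. Munson and I.~Voli\'c, \emph{Cosimplicial models for spaces of links}, arXiv:0906.2589.

\bibitem[ST13]{Songhafouo}
P.~A. Songhafouo Tsopm\'en\'e, \emph{The rational homology of spaces of long links}, arXiv:1312.7280.

\bibitem[Vas94a]{VassilievBook}
V.~A. Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, revised ed., Transl. Math. Monogr., vol.~98, Amer. Math. Soc., 1994.

\bibitem[Vas94b]{VassilievOrnaments}
V.~A. Vassiliev, \emph{Invariants of ornaments}, Singularities and bifurcations, Adv. Soviet Math., vol.~21, Amer. Math. Soc., 1994, pp.~225--262.

\bibitem[Vas97]{VassilievGraphs}
V.~A. Vassiliev, \emph{Topology of two-connected graphs and homology of spaces of knots}, arXiv:math/9707212.

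\bibitem[Z\v{Z}93]{ZZ}
G.~M. Ziegler and R.~T. \v{Z}ivaljevi\'c, \emph{Homotopy types of subspace arrangements via diagrams of spaces}, Math. Ann. \textbf{295} (1993), 527--548.

\end{thebibliography}

\end{document}
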